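\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qab}{\Qbb^{\mathrm{ab}}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\hull}[1]{\langle#1\rangle}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Reptile simplices]{In odd prime dimension $d$, a reptile simplex has $m^d$ pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simplex is a $k$-reptile if it can be cut into $k$ congruent simplices similar to it. It has been conjectured that in dimension $d\ge3$ this forces $k$ to be a $d$th power. This was known for $d=3$, while for $d=4$ it was known that $k$ must be a square. We prove that, for every $d\ge3$, the number $k$ must be a $p$th power for some prime $p$ dividing $d$; hence the conjecture holds in every odd prime dimension. We also show that it fails for $d=4$, where a $4$-reptile simplex exists. The proof treats the dissection as a simplex-splitting Iterated Function System, and examines the graphs that this system induces on the faces.
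\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 52C22, 52B45, 28A80}

\maketitle

\section{Introduction and Preliminaries}\label{sec1}

Let $d\ge2$, and let $S$ be a $d$-dimensional simplex in Euclidean space $\Rbb^d$. We index its facets $F_i$ by a set $I$ of cardinality $d+1$. We write $a_i$ for the $(d-1)$-dimensional volume of $F_i$, $n_i$ for its outer unit normal, and $v_i$ for the opposite vertex. For $J\subsetneq I$ we put $F_J=\bigcap_{j\in J}F_j$, with $F_\emptyset=S$. This face has dimension $d-\abs{J}$, and its vertices are the $v_i$ with $i\notin J$. Angle brackets denote convex hulls.

The \emph{Gram matrix} $G$ of $S$ has entries $G_{ij}=n_i\cdot n_j$; for $i\ne j$, the number $-G_{ij}$ is the cosine of the dihedral angle between $F_i$ and $F_j$. Any $d$ of the normals are linearly independent, and $\sum a_in_i=0$. Therefore
\begin{equation}\label{eq:kernel}
\text{the kernel of $G$ is spanned by the vector $(a_i)_{i\in I}$.}
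\end{equation}

\begin{definition}\label{def:reptile}
Let $k\ge2$. The simplex $S$ is a \emph{$k$-reptile} if there are similarities $g_1,\ldots,g_k$, all of the same ratio, such that the \emph{tiles} $g_s[S]$ have pairwise disjoint interiors and union $S$. Comparing volumes, the ratio is $1/\lambda$, where $\lambda=k^{1/d}$.
\end{definition}

Mirror images are allowed, and the tiles need not meet face to face. In the language of~\cite{panti}, the maps $g_s$ form a simplex-splitting Iterated Function System, with similarities in place of unimodular projective maps. For a word $w=s_1\ldots s_t$ we write $g_w=g_{s_1}\cdots g_{s_t}$. The simplices $g_w[S]$ with $\abs{w}=t$ again tile $S$.

\begin{remark}\label{rem:basic}\leavevmode
\begin{enumerate}
\item The simplex $\set{1\ge x_1\ge\cdots\ge x_d\ge0}$ is an $m^d$-reptile for every $m\ge2$: cut it along the hyperplanes $mx_i\in\Zbb$ and $m(x_i-x_j)\in\Zbb$. It belongs to the family of Hill simplices, all of which have this property~\cite{hertel}.
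\item A simplex which is both a $k$-reptile and a $k'$-reptile is a $kk'$-reptile.
\item Let $e$ be the degree of $\lambda$ over $\Qbb$. All conjugates of $\lambda$ have modulus $\lambda$, so the constant term of its minimal polynomial is $\pm\lambda^e$. Thus $e$ is the least positive exponent for which $\lambda^e$ is an integer, and $e$ divides $d$. In particular, $e<d$ precisely when $k$ is a $p$th power for some prime $p$ dividing $d$.
\item Let $\Qab$ be the union of the cyclotomic fields; it contains the sine and cosine of every rational multiple of $\pi$. If a power $x$ of $\lambda$ lies in $\Qab$, then $x^2\in\Qbb$. Indeed, the real field $\Qbb(x)$ is then normal over $\Qbb$, so that the conjugates of $x$ are real numbers of modulus $x$.
\end{enumerate}
\end{remark}

\begin{example}\label{ex:four}
Let $d=4$, let $o$ be the origin, and let $S=\hull{o,p_1,p_2,p_3,p_4}$, where
\[
p_1=\bigl(\tfrac12,\tfrac12,0,0\bigr),\quad
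p_2=\bigl(\tfrac23,\tfrac13,\tfrac13,0\bigr),\quad
p_3=\bigl(\tfrac34,\tfrac14,\tfrac14,\tfrac14\bigr),\quad
p_4=(1,0,0,0).
\]
Put $q_1=2p_1$, $q_2=\frac32p_2$, $q_3=\frac43p_3$. The map
\[
H(x)=(x_1+x_2,\;x_1-x_2,\;x_3+x_4,\;x_3-x_4)
\]
is a similarity of ratio $\sqrt2$, and sends $p_1,p_2,p_3,p_4$ to $p_4,q_3,q_2,q_1$, respectively. Hence $H[S]=\hull{o,q_1,q_2,q_3,p_4}$.

We split $H[S]$ in two by cutting the edge $\hull{o,q_3}$ at $p_3$. We split the piece containing $o$ by cutting $\hull{o,q_2}$ at $p_2$, and then the new piece containing $o$ by cutting $\hull{o,q_1}$ at $p_1$. The resulting four simplices are
\begin{align*}
S_0&=\hull{o,p_1,p_2,p_3,p_4}, & S_1&=\hull{q_1,p_1,p_2,p_3,p_4},\\
S_2&=\hull{q_1,q_2,p_2,p_3,p_4}, & S_3&=\hull{q_1,q_2,q_3,p_3,p_4}.
\end{align*}
For $j=1,2,3$, the four common vertices of $S_{j-1}$ and $S_j$ lie on the hyperplane $x_1+x_{j+1}=1$. The reflection in this hyperplane exchanges the two remaining vertices, which are $o,q_1$ for $j=1$, $p_1,q_2$ for $j=2$, and $p_2,q_3$ for $j=3$. All four pieces are therefore congruent to $S_0=S$, and $S$ is a $4$-reptile.

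This simplex is defined by $x_2\ge x_3\ge x_4\ge0$, $x_1\ge x_2+x_3+x_4$, $x_1+x_2\le1$, so it is an alcove of the affine Weyl group of type $F_4$~\cite[Chapter~4]{humphreys}. The dilated simplex $mS$ is bounded by mirrors of that group, and is thus a union of $m^4$ alcoves. It follows that $S$ is a $4m^4$-reptile for every $m\ge1$.

The inclusion of reflection groups behind this dissection is known; it comes from the exchange of long and short roots, and belongs to the classification in~\cite{felikson-tumarkin}. As far as we know, its bearing on reptile simplices has not been recorded.
\end{example}

Reptile triangles exist for many values of $k$, but in higher dimension the number of pieces is severely restricted. Our main result, Theorem~\ref{thm:main}, determines the possible numbers in every odd prime dimension, and gives an obstruction in all dimensions from $3$ on. We end this section with a simple fact, which explains why the ratio in Example~\ref{ex:four} had to be at worst a quadratic irrational.

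\begin{theorem}\label{thm:angles}
If $S$ is a $k$-reptile, then $\lambda$ belongs to the field generated by the cosines of the dihedral angles of $S$. In particular, if these angles are rational multiples of $\pi$, then $k^{2/d}$ is an integer.
\end{theorem}
\begin{proof}
By~\eqref{eq:kernel}, the field in question contains all ratios $a_j/a_i$. Each facet of $S$ is tiled by facets of tiles, so $\lambda^{d-1}a_i$ is an integer combination of the $a_j$. The field therefore contains $\lambda^{d-1}$, and also $\lambda=k/\lambda^{d-1}$. The last statement follows from Remark~\ref{rem:basic}(4), because $\lambda$ is an algebraic integer.
\end{proof}

\section{The number of pieces}\label{sec2}

The planar case was settled by Snover, Waiveris and Williams~\cite{sww}: a $k$-reptile triangle exists if and only if $k$ is a square, three times a square, or a sum of two squares. For $d\ge3$, the examples in the literature on reptiles are the Hill simplices, which give $k=m^d$. Hertel~\cite{hertel} conjectured that these are the only reptile tetrahedra. Interest in higher dimensions came from probabilistic packet marking~\cite{aem}, where reptile simplices with few pieces would be useful.

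Matou\v{s}ek~\cite{matousek} proved that no $2$-reptile simplex exists for $d\ge3$. Matou\v{s}ek and Safernov\'a~\cite{ms} proved that $k$ must be a cube when $d=3$. Kyn\v{c}l and Pat\'akov\'a~\cite{kp} simplified that proof, and showed by a detailed case analysis that $k$ must be a square when $d=4$. The conjecture underlying these works is that, for all $d\ge3$, a $k$-reptile simplex exists only if $k$ is a $d$th power. To our knowledge it has so far been decided for $d=3$ only, and for $d\ge5$ no value of $k$ other than $2$ has been excluded. We prove the following.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $k\ge2$.
\begin{enumerate}
\item If a $d$-dimensional $k$-reptile simplex exists, then $k$ is a $p$th power for some prime $p$ dividing $d$.
\item If $d$ is prime, a $d$-dimensional $k$-reptile simplex exists if and only if $k$ is a $d$th power.
\item A $4$-dimensional $k$-reptile simplex exists for every $k$ of the form $4m^4$. Hence the conjecture is false for $d=4$.
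\end{enumerate}
\end{theorem}

For $d=3$ and $d=4$, part~(1) gives the theorems of~\cite{ms} and~\cite{kp}. In every dimension $d\ge3$ it excludes all squarefree $k$. We do not determine the possible values of $k$ for composite $d$. In particular, we do not know whether $k^{2/d}$ must be an integer without the hypothesis on angles in Theorem~\ref{thm:angles}.

Our use of graphs is suggested in part by Panti's classification of the contractive two-piece splittings of a simplex by unimodular projective maps~\cite{panti}. He encodes each map by a graph recording its action on the vertices, and finds that this graph is a single chain with at most one node left over. He then eliminates configurations by looking at loops and at the periods of irreducible matrices. Here we attach a graph to the faces of each dimension. If $\lambda$ has degree $d$, the graph of facets contains a cycle through all nodes but one. This forces a loop at some $3$-dimensional face, which is thus a reptile tetrahedron. We rule out that tetrahedron by means of its Dehn invariant. The use of this invariant together with rationally independent edge lengths comes from~\cite{ms}, and faces whose angles cannot be subdivided play a central role in both~\cite{ms} and~\cite{kp}.

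\section{Proof of Theorem~\ref{thm:main}}\label{sec3}

Part~(3) is Example~\ref{ex:four}, and part~(2) follows from part~(1) and Remark~\ref{rem:basic}(1). By Remark~\ref{rem:basic}(3), part~(1) amounts to the following claim.

\begin{claim}\label{claim}
If $d\ge3$ and $S$ is a $k$-reptile, then $\lambda$ has degree less than $d$.
\end{claim}

We use the Perron--Frobenius theorem in the following form~\cite[Chapter~2]{berman-plemmons}. The spectral radius $\rho$ of an irreducible nonnegative matrix is a simple eigenvalue, and is the only eigenvalue having a positive eigenvector. If the matrix has period $h$, its eigenvalues of modulus $\rho$ are the products of $\rho$ with the $h$th roots of unity.

Fix the similarities $g_1,\ldots,g_k$, and let $0\le r\le d$. The \emph{face graph} $\Gcal_r$ has the $r$-dimensional faces of $S$ as nodes, and has one arrow $F\to F'$ for each $s$ such that $g_s[F']\subseteq F$. Let $M_r$ be its incidence matrix. A tile meets a face of $S$ in a face of the tile. Consequently, the paths of length $t$ from $F$ to $F'$ correspond to the words $w$ of length $t$ such that $g_w[F']\subseteq F$.

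A strongly connected component of $\Gcal_r$ is \emph{final} if no arrow leaves it, and a face is \emph{final} if it belongs to such a component. We identify the nodes of $\Gcal_{d-1}$ with the elements of $I$. We write $\vol F$ for the $r$-dimensional volume of $F$, with the convention that a vertex has volume $1$.

\begin{lemma}\label{lem:final}
The following hold for every $r$.
\begin{itemize}
\item[(i)] On a final component, the numbers $\vol F$ form an eigenvector of $M_r$ with eigenvalue $\lambda^r$.
\item[(ii)] The restriction of $M_r$ to the faces that are not final has spectral radius less than $\lambda^r$.
\item[(iii)] Let $F_J$ be final, and let $g_s[F_{J'}]\subseteq F_J$ be an arrow. Then $g_s[S]$ and $S$ coincide near every relative interior point of $g_s[F_{J'}]$. Moreover, there is a bijection $j\mapsto j'$ from $J$ to $J'$ such that each $j\to j'$ is an arrow of $\Gcal_{d-1}$, and $G_{j'l'}=G_{jl}$ for all $j,l\in J$.
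\end{itemize}
\end{lemma}
\begin{proof}
Let $\omega(F)>0$ be the solid angle of $S$ along $F$, that is, the fraction of a small ball centered at a relative interior point of $F$ which lies in $S$. For almost every $x\in F$, each tile containing $x$ has $x$ in the relative interior of an $r$-face contained in $F$. The solid angles of these tiles at $x$ add up to $\omega(F)$. Integrating over $F$, we get
\begin{equation}\label{eq:angles}
\lambda^r\,\omega(F)\vol F=\sum_{F'}(M_r)_{FF'}\,\omega(F')\vol F'.
\end{equation}
Thus $\lambda^{-r}M_r$ is conjugate, by a positive diagonal matrix, to a stochastic matrix. The faces that are not final are the transient states of the corresponding Markov chain, and~(ii) follows.

An arrow $F\to F'$ gives an inclusion of the tangent cone of a tile in the tangent cone of $S$, and so $\omega(F')\le\omega(F)$. Hence $\omega$ is constant on a final component, and~\eqref{eq:angles} yields~(i). In the situation of~(iii), the two cones are nested and have the same solid angle, so they are equal. Their facets then coincide, which gives the bijection. The tile facet $g_s[F_{j'}]$ lies in $F_j$ and has the same outer normal, whence the remaining assertions.
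\end{proof}

\begin{example}\label{ex:graph}
In Example~\ref{ex:four}, label the facets opposite to $o,p_1,p_2,p_3,p_4$ by $0,1,2,3,4$. The graph of facets has incidence matrix
\[
M_3=\begin{pmatrix}
0&0&0&1&0\\
0&0&0&0&4\\
0&0&0&3&0\\
0&1&2&0&0\\
2&1&0&0&0
\end{pmatrix}.
\]
This matrix is irreducible, with spectral radius $\lambda^3=\sqrt8$. Its period is $2$, the degree of $\lambda$, and its cyclic classes are $\set{0,1,2}$ and $\set{3,4}$. When $\lambda$ has degree $d$ there will be $d$ cyclic classes, and hardly any room for more than one facet in each.
\end{example}

From now on we assume, by contradiction, that $d\ge3$ and that $\lambda$ has degree $d$. Then $1,\lambda,\ldots,\lambda^{d-1}$ are linearly independent over $\Qbb$. Since $\lambda^d=k$, the set $\lambda^m\Qbb_{>0}$ depends only on the residue of $m$ in $\Zbb/d$.

\begin{lemma}\label{lem:period}
Let $r=1$ or $r=d-1$. Every final component of $\Gcal_r$ has period divisible by $d$. If it contains a path of length $t$ from $F$ to $F'$, then $\vol F'/\vol F\in\lambda^{rt}\Qbb_{>0}$.
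\end{lemma}
\begin{proof}
Since $\lambda^{d-1}=k/\lambda$, in both cases $\lambda^r$ has degree $d$, with minimal polynomial $x^d-k^r$. By Lemma~\ref{lem:final}(i), $\lambda^r$ is the spectral radius of the restriction of $M_r$ to the component. This matrix has integer entries, so it has the eigenvalue $\zeta\lambda^r$ for every $d$th root of unity $\zeta$. Its period is therefore a multiple of $d$.

The component thus splits into $d$ classes, permuted cyclically by the arrows, and $M_r^d$ is irreducible on each class. The volumes of the faces in a class form an eigenvector for the simple rational eigenvalue $k^r$, so their ratios are rational. The eigenvalue equation of Lemma~\ref{lem:final}(i) now gives the last statement for $t=1$, and hence for all $t$.
\end{proof}

The graph of facets has only $d+1$ nodes. It therefore has a single final component $\Ccal$, whose period is exactly $d$. Let $c:\Ccal\to\Zbb/d$ assign to each facet its cyclic class, so that every arrow increases $c$ by $1$. We can label the facets by $I=\Zbb/d\cup\set{*}$ in such a way that $c(m)=m$ for $m\in\Zbb/d$, and one of the following holds:
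\begin{itemize}
\item[(A)] $\Ccal=\Zbb/d$, and the facet $*$ is not final;
\item[(B)] $\Ccal=I$, and $c(*)=0$.
\end{itemize}
In either case, Lemma~\ref{lem:period} shows that $a_1/a_0$ is irrational.

\begin{lemma}\label{lem:shift}
Let $F_J$ be a final face of any dimension. Then $J\subseteq\Ccal$, and $c$ is injective on $J$. Every arrow $F_J\to F_{J'}$ satisfies $c[J']=c[J]+1$.
\end{lemma}
\begin{proof}
In Case~(B), the set $J$ cannot contain both $0$ and $*$, because the bijection of Lemma~\ref{lem:final}(iii) would send both to $1$. That lemma then gives all our assertions. It gives them in Case~(A) too, once we know that $*\notin J$.

So assume Case~(A). If one face $F_J$ of a final component has $J\subseteq\Zbb/d$, then all its faces do, because no arrow of $\Gcal_{d-1}$ leaves $\Ccal$. Otherwise $*$ belongs to $J$ for every face of the component, and each bijection in Lemma~\ref{lem:final}(iii) must fix $*$. In both situations, the bijections act on $J\cap\Zbb/d$ by adding $1$.

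Apply this first to a final component of $\Gcal_0$. Here $J\cap\Zbb/d$ omits at most one residue, and all its translates occur as we follow the arrows. As $d\ge3$, any two residues $m,l$ lie together in one of these translates. It follows that $G_{m+1,l+1}=G_{ml}$. In other words, the matrix $C=(G_{ml})_{m,l\in\Zbb/d}$ is circulant.

Suppose now that some final face $F_J$ has $*\in J$. Since the facet $*$ is not final, $J$ also contains a residue. Following the arrows as before, we obtain $G_{m+1,*}=G_{m*}$ for every $m\in\Zbb/d$. By~\eqref{eq:kernel},
\[
\sum_{l\in\Zbb/d}C_{ml}\,a_l=-G_{m*}\,a_*,
\]
and the right side does not depend on $m$. The matrix $C$ is circulant, and is invertible because it is the Gram matrix of $d$ independent vectors. Its inverse therefore sends constant vectors to constant vectors. This gives $a_0=a_1$, a contradiction.
\end{proof}

We next describe the final edges. If $F_J$ is one of them, $c[J]$ omits exactly one residue, which we call the \emph{class} of the edge. Each arrow increases the class by $1$. A final edge of class $m$ is $\hull{v_*,v_m}$, except that in Case~(B), for $m\ne0$, it may also be $\hull{v_0,v_m}$.

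Every final component of $\Gcal_1$ contains an edge of class $0$, which can only be $\hull{v_*,v_0}$. So there is just one final component, and it contains edges of all classes. Let $\ell$ be the length of $\hull{v_*,v_0}$. By Lemma~\ref{lem:period},
\begin{equation}\label{eq:lengths}
\text{every final edge of class $m$ has length in $\ell\lambda^m\Qbb_{>0}$.}
\end{equation}

\begin{lemma}\label{lem:tetra}
There are distinct nonzero residues $i,j$ such that the tetrahedron $T=\hull{v_*,v_0,v_i,v_j}$ has the following properties.
\begin{itemize}
\item[(i)] The tetrahedra $g_w[T]$ with $\abs{w}=d$ and $g_w[T]\subseteq T$ tile $T$. Each is similar to $T$ with ratio $1/k$.
\item[(ii)] The classes of the final edges contained in $T$ are exactly $0,i,j$.
\item[(iii)] Two final edges of $T$ of the same class have the same dihedral angle in $T$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a final node $F_J$ of $\Gcal_3$; for $d=3$ this is $S$ itself. The set $c[J]$ omits three residues. After following some arrows, we may assume that they are $0,i,j$. Then $J=\Zbb/d\setminus\set{0,i,j}$, so that $F_J=T$.

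By Lemma~\ref{lem:shift}, a path of length $d$ from $T$ ends at a face $F_{J'}$ with $c[J']=c[J]$. The classes other than $0$ consist of one facet each, and hence $J'=J$. Thus every path of length $d$ from $T$ is a loop, and the tetrahedra in~(i) cover $T$. Their relative interiors are disjoint, since by Lemma~\ref{lem:final}(iii) the corresponding simplices $g_w[S]$ coincide with $S$ near these interiors. Their ratio is $\lambda^{-d}=1/k$. This proves~(i), while~(ii) follows from our description of the final edges.

Two distinct final edges of the same class, say $i$, occur only in Case~(B). They are $F_K$ and $F_{K'}$, with $K=J\cup\set{0,j}$ and $K'=J\cup\set{*,j}$. They are joined by a path in $\Gcal_1$, whose length is a multiple of $d$. Composing the bijections of Lemma~\ref{lem:final}(iii) along the path, we get a bijection $K\to K'$ which preserves $c$ and the entries of $G$. It fixes $J\cup\set{j}$ pointwise and sends $0$ to $*$. The dihedral angle of $T$ at $F_K$ is the supplement of the angle between the projections of $n_0$ and $n_j$ to the orthogonal complement of $\set{n_l:l\in J}$. It is therefore determined by the entries of $G$ on $K$, and equals the dihedral angle at $F_{K'}$.
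\end{proof}

For an edge $E$ of $T$, let $\abs{E}$ be its length and $\theta(E)$ the dihedral angle of $T$ at $E$.

\begin{lemma}\label{lem:rational}
All six angles $\theta(E)$ are rational multiples of $\pi$.
\end{lemma}
\begin{proof}
Let $\psi:\Rbb\to\Qbb$ be any $\Qbb$-linear map with $\psi(\pi)=0$, and put $u(E)=\abs{E}\,\psi(\theta(E))$. It suffices to show that $u=0$.

By Dehn's theorem~\cite{boltianskii}, the sum of $(\text{length})\cdot\psi(\text{dihedral angle})$ over the edges of a $3$-dimensional polytope is additive under dissections. For $T$ this sum is $D=\sum_Eu(E)$. Lemma~\ref{lem:tetra}(i) dissects $T$ into $k^3$ tetrahedra, for each of which the sum is $D/k$. Hence $D=k^2D$, and so
\begin{equation}\label{eq:dehn}
\sum_Eu(E)=0.
\end{equation}

For edges $E,E'$ of $T$, let $N_{EE'}$ be the number of words $w$ of length $d$ such that $g_w[T]\subseteq T$ and $g_w[E']\subseteq E$. Clearly $N_{EE'}\le(M_1^d)_{EE'}$. At almost every point of $E$, the dihedral angles of the small tetrahedra through that point add up to $\theta(E)$. Applying $\psi$ and integrating over $E$, we get
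\[
ku=Nu.
\]

Let $P$ be the set of final edges of $T$ and $Q$ the set of its other edges, and write $N$ and $u$ in blocks accordingly. A path of $\Gcal_1$ that reaches a final edge stays among final edges. By Lemma~\ref{lem:final}(ii), the block $N_{QQ}$ therefore has spectral radius less than $\lambda^d=k$. Consequently
\begin{equation}\label{eq:transient}
u_Q=(k\,\mathrm{Id}-N_{QQ})^{-1}N_{QP}\,u_P .
\end{equation}
The matrix on the right has rational entries, and expanding the inverse in a geometric series shows that they are nonnegative. Substituting in~\eqref{eq:dehn}, we obtain
\[
\sum_{E\in P}\rho_E\,\abs{E}\,\psi(\theta(E))=0
\]
for certain rational numbers $\rho_E\ge1$.

We now group the edges by class. Let $\theta_m$ be the common dihedral angle at the final edges of $T$ of class $m$. By~\eqref{eq:lengths} and Lemma~\ref{lem:tetra}, the last identity becomes
\[
b_0\,\psi(\theta_0)+b_i\,\psi(\theta_i)\,\lambda^i+b_j\,\psi(\theta_j)\,\lambda^j=0,
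\]
where $b_0,b_i,b_j$ are positive rationals and $i,j$ are taken in $\set{1,\ldots,d-1}$. The values of $\psi$ are rational, while $1,\lambda^i,\lambda^j$ are linearly independent over $\Qbb$. Hence $\psi(\theta_0)=\psi(\theta_i)=\psi(\theta_j)=0$. This says that $u_P=0$, and then $u_Q=0$ by~\eqref{eq:transient}.
\end{proof}

We can now finish the proof. By Lemma~\ref{lem:rational}, the Gram matrix of $T$ has entries in $\Qab$. By~\eqref{eq:kernel}, applied in dimension $3$, the ratios of the areas of the faces of $T$ lie in $\Qab$ as well. If $E$ is the common edge of two faces of areas $A$ and $A'$, then
\[
\abs{E}=\frac{2AA'\sin\theta(E)}{3\vol T}.
\]
All ratios of edge lengths of $T$ therefore lie in $\Qab$. By~\eqref{eq:lengths} and Lemma~\ref{lem:tetra}(ii), so do $\lambda^i$ and $\lambda^j$. Remark~\ref{rem:basic}(4) shows that $\lambda^{2i}$ and $\lambda^{2j}$ are rational, that is, $2i=2j=0$ in $\Zbb/d$. But a cyclic group has at most one element of order $2$, whereas $i$ and $j$ are distinct and nonzero. This contradiction proves Claim~\ref{claim}, and with it Theorem~\ref{thm:main}.

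\begin{thebibliography}{99}

\bibitem{aem}
M.~Adler, J.~Edmonds, and J.~Matou\v{s}ek.
Towards asymptotic optimality in probabilistic packet marking.
In \emph{Proceedings of the 37th Annual ACM Symposium on Theory of Computing}, pages 450--459, 2005.

\bibitem{berman-plemmons}
A.~Berman and R.~J. Plemmons.
\emph{Nonnegative matrices in the mathematical sciences}.
Academic Press, 1979.

\bibitem{boltianskii}
V.~G. Boltianskii.
\emph{Hilbert's third problem}.
V.~H. Winston \& Sons, 1978.

\bibitem{felikson-tumarkin}
A.~Felikson and P.~Tumarkin.
Reflection subgroups of Euclidean reflection groups.
\emph{Sb. Math.}, 196:1349--1369, 2005.

\bibitem{hertel}
E.~Hertel.
Self-similar simplices.
\emph{Beitr\"age Algebra Geom.}, 41:589--595, 2000.

\bibitem{humphreys}
J.~E. Humphreys.
\emph{Reflection groups and Coxeter groups}.
Cambridge University Press, 1990.

\bibitem{kp}
J.~Kyn\v{c}l and Z.~Pat\'akov\'a.
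On the nonexistence of $k$-reptile simplices in $\Rbb^3$ and $\Rbb^4$.
\emph{Electron. J. Combin.}, 24(3):Paper 3.1, 2017.

\bibitem{matousek}
J.~Matou\v{s}ek.
Nonexistence of $2$-reptile simplices.
In \emph{Discrete and Computational Geometry}, Lecture Notes in Comput. Sci. 3742, pages 151--160. Springer, 2005.

\bibitem{ms}
J.~Matou\v{s}ek and Z.~Safernov\'a.
On the nonexistence of $k$-reptile tetrahedra.
\emph{Discrete Comput. Geom.}, 46:599--609, 2011.

\bibitem{panti}
G.~Panti.
There is only one Farey map.
arXiv:2506.02984, 2025.

\bibitem{sww}
S.~L. Snover, C.~Waiveris, and J.~K. Williams.
Rep-tiling for triangles.
\emph{Discrete Math.}, 91:193--200, 1991.

\end{thebibliography}

\end{document}
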